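\documentclass{amsart}
\usepackage{times,amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand\E{{\mathsf E}}
\newcommand\R{{\mathbb R}}
\newcommand\Id{{\rm Id}}
\newcommand\cH{{\mathcal H}}
\newcommand\cG{{\mathcal G}}
\newcommand\cP{{\mathcal P}}
\newcommand\cW{{\mathcal W}}
\newcommand\one{{\bf 1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Incoherent dictionaries and sketches of optimal dimension]
{Incoherent dictionaries and sparse recovery from sketches of optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fixed $m\times N$ tight frame with small coherence is known to support recovery of most $k$-sparse signals by Basis Pursuit once $m$ is of order $k\log N$. In these results both the support and the signs of the signal are random. We show that $\log N$ can be replaced by $\log(eN/k)$ and that the signs can be arbitrary. More generally, suppose that $\Phi$ has unit columns, coherence $\mu\le c/\log N$, and norm $\|\Phi\|^2\le cN/(k\log(eN/k))$. Then for most supports of size $k$, Basis Pursuit recovers every signal on that support, and the recovery is stable and robust to noise. For tight frames this gives $m=O(k\log(eN/k))$, as for Gaussian matrices. Both the sketch dimension and the coherence condition are of optimal order. We also prove the statistical restricted isometry property under the conditions $\mu\le c/\log k$ and $\|\Phi\|^2\le cN/k$.
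\end{abstract}
\maketitle

\section{Introduction}
Compressed sensing calls for sampling matrices that have few rows and whose suitability for sparse recovery can be verified efficiently. Let $\Phi$ be an $m\times N$ matrix, and suppose that a signal $x$ with at most $k$ significant coordinates is observed through the sketch
$$
 y=\Phi x+z,\qquad \|z\|_2\le\eta .
$$
The Basis Pursuit estimate \cite{CDS} is any solution of the convex program
\begin{equation}\label{eq:bp}
 \hat x\in\arg\min\|\tilde x\|_1\quad\text{subject to }\|\Phi\tilde x-y\|_2\le\eta .
\end{equation}
For a Gaussian matrix, $m=O(k\log(eN/k))$ rows make this estimate accurate, and no stable procedure can use fewer; see \cite{FR,DIPW}. Experiments with randomly supported signals show the same behavior for many deterministic frames \cite{MJGD}. In this paper we derive this order of $m$ from two computable parameters of the matrix, its coherence and its spectral norm.

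\subsection{Conditions on sampling matrices}
Unless stated otherwise, $\Phi$ is real and its columns $\phi_1,\dots,\phi_N$ have unit length. We assume that $1\le k<N$ and $0<\epsilon<1$. The collection of $k$-subsets of $[N]=\{1,\dots,N\}$ is $\cP_k(N)$, and $\Pr_k$ is the uniform distribution on it. We write $A_I$ for the submatrix of $A$ with columns in $I$, and $x_I$ for the vector $x$ with its coordinates outside $I$ set to zero. The norm $\|A\|$ is the spectral norm. Logarithms are natural, and $c,C,C_0,\dots$ are positive absolute constants.

The coherence and the maximum average square coherence of $\Phi$ are
$$
 \mu=\max_{i\ne j}|\ip{\phi_i}{\phi_j}|,\qquad
 \theta=\max_j\frac1{N-1}\sum_{i\ne j}|\ip{\phi_i}{\phi_j}|^2 .
$$
Two abbreviations are used throughout:
$$
 \kappa=\frac kN\|\Phi\|^2,\qquad L=\log\frac{2N}\epsilon .
$$
One always has $\kappa\ge k/m$, with equality for tight frames.

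\subsubsection{Guarantees for all supports}
The restricted isometry property (RIP) requires $\|\Phi_I^T\Phi_I-\Id\|$ to be small for every $I$ of a given size, and it implies stable recovery of all sufficiently sparse signals \cite{Can}. Coherence certifies the RIP only for $k=O(\sqrt m)$ when $N\ge2m$. The explicit matrices of Bourgain et al.\ \cite{BDFKK} pass this barrier, and those of K\"ummerle and Mixon \cite{KM} reach $k=m^{2/3-o(1)}$. Larger values of $k$ become accessible when a small proportion of supports is allowed to fail.

\subsubsection{Guarantees for most supports}
\begin{definition}[\cite{Tro1,BMW}]
The matrix $\Phi$ is $(k,\delta,\epsilon)$-StRIP if $\Pr_k(\|\Phi_I^T\Phi_I-\Id\|\le\delta)\ge1-\epsilon$.
\end{definition}
Tropp \cite{Tro1} used this property to prove recovery of {\em generic} signals, which have a uniformly random support and independent random signs. Barg, Mazumdar and Wang \cite{BMW,BMW2} showed that generic signals are recovered stably, with probability $1-O(\epsilon)$, if
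\begin{equation}\label{eq:bmw}
 k\mu^4L^3\le c,\qquad k\theta L\le c,\qquad \kappa\le c .
\end{equation}
The work of Tropp \cite{Tro2}, Cand\`es and Plan \cite{CP}, and Chr\'etien and Darses \cite{CD} gives exact recovery of generic signals under the conditions
\begin{equation}\label{eq:cp}
 \mu L\le c,\qquad \kappa L\le c ;
\end{equation}
see \cite[Ch.~14]{FR} and \cite[Ch.~15]{BSS} for expositions. The estimates of Ruetz and Schnass \cite{RS}, specialized to uniform supports, combine the advantages of the two and require
\begin{equation}\label{eq:rs}
 \mu L\le c,\qquad k\theta L\le c,\qquad\kappa\le c .
\end{equation}

For $N\ge2m$ the Welch bound gives $\theta\ge1/(2m)$, so each of \eqref{eq:bmw}--\eqref{eq:rs} forces $k=O(m/\log N)$. The logarithm comes from the least-squares dual certificate. Its analysis needs the statistical incoherence condition $\max_{i\notin I}\|\Phi_I^T\phi_i\|_2^2\le c/L$, and it also relies on the random signs.

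Recently Chen, Zhang, Ji, Dong and Liu \cite{CZJDL} removed both restrictions for one ensemble of {\em random} matrices. They take $m=\lceil\gamma N\rceil$ random rows of a unitary matrix with entries bounded by $B/\sqrt N$, where $\gamma$ and $B$ are fixed and $N$ is large. They prove recovery of all signals on a random support of size $k\le cm/(B^2\log(eB^2/\gamma))$. Their argument uses independent batches of rows, so it does not apply to a given matrix.

We work with the following version of the robust null space property \cite[Ch.~4]{FR}. Null space conditions for most supports were considered earlier in \cite{CH,CZJDL}.
\begin{definition}
The matrix $\Phi$ has the statistical null space property (is $(k,\rho,\tau,\epsilon)$-SNSP) if at least a $1-\epsilon$ proportion of the sets $I\in\cP_k(N)$ satisfy
\begin{equation}\label{eq:nsp}
 \|h_I\|_1\le\rho\|h\|_1+\tau\|\Phi h\|_2\qquad\text{for all vectors }h .
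\end{equation}
\end{definition}
For complex $\Phi$, the vectors in \eqref{eq:bp} and \eqref{eq:nsp} are complex as well.

\subsection{Results of this paper}
Our main result is the following.
\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $\Phi$ be a real or complex $m\times N$ matrix with unit columns such that
\begin{equation}\label{eq:main}
 \mu\le\frac c{\log(2N/\epsilon)}\qquad\text{and}\qquad k\log\frac{eN}k\le\frac{cN}{\|\Phi\|^2}.
\end{equation}
Then for at least a $1-\epsilon$ proportion of $I\in\cP_k(N)$ the following holds. For every signal $x$ and every $z$ with $\|z\|_2\le\eta$, every solution of \eqref{eq:bp} satisfies
\begin{equation}\label{eq:err}
 \|x-\hat x\|_1\le4\|x_{I^c}\|_1+C\sqrt k\,\eta,\qquad
 \|x-\hat x\|_2\le\sqrt\mu\,\|x-\hat x\|_1+2\eta .
\end{equation}
The same is true, with $\sqrt k+L$ in place of $\sqrt k$, if the second condition in \eqref{eq:main} is replaced by $k\theta L\le c$ and $k\le cN$.
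\end{theorem}
In particular, without noise every signal supported on $I$ is recovered exactly, even if its signs are chosen after $I$ is known. For tight frames the second condition in \eqref{eq:main} reads $m\ge c^{-1}k\log(eN/k)$. Thus incoherent tight frames of bounded redundancy, such as the union of the standard and Fourier bases, allow $k$ proportional to $m$. In Section~\ref{sec:opt} we show that both conditions in \eqref{eq:main} have the optimal order. We do not optimize the constants, and we make no claim about the exact phase transition observed in \cite{MJGD}.

Up to constants, the last sentence of the theorem covers \eqref{eq:rs}, with no assumption on the signs or on $\|\Phi\|$. It also covers \eqref{eq:bmw} for $k\ge L$. (For $k<L$, \eqref{eq:bmw} makes $k\mu$ small, and then the RIP holds.) For $\eta=0$ and $c\le1/128$, \eqref{eq:err} bounds the $\ell_1$ and $\ell_2$ norms of the whole error by $4\|x_{I^c}\|_1$ and $(8L)^{-1/2}\|x_{I^c}\|_1$. These are the bounds obtained in \cite{BMW} for the parts of the error off and on $I$, respectively. For random rows of a unitary matrix, we extend \cite{CZJDL} to all $m\ge CB^2L^3$ and remove $B$ from the bound on $k$ (Corollary~\ref{cor:unitary}).

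Our second result, Theorem~\ref{thm:strip}, shows that $\Phi$ is $(k,\delta,\epsilon)$-StRIP for $\delta\in(0,1)$ whenever
\begin{equation}\label{eq:stripcond}
 \mu\log(2k/\epsilon)\le c\delta\qquad\text{and}\qquad\kappa\le c\delta^2 .
\end{equation}
The conditions of \cite{Tro1,Tro2,CD,BMW,RS} all multiply $k\mu^2$, $k\theta$ or $\kappa$ by a logarithm. Earlier bounds without this factor come from the random paving theorem of Bourgain and Tzafriri \cite{BT,Tro3}, which gives $k$ proportional to $N$ when $\|\Phi\|$ is bounded and $\mu\le(\log N)^{-1-a}$ for a fixed $a>0$.

The proof of Theorem~\ref{thm:main} has three ingredients. The first reduces \eqref{eq:nsp} to an estimate for a sparse Gaussian vector. It goes back to Talagrand's work on subspaces of $L_1$ \cite{Tal}, and it was used for the null space property in \cite{CZJDL}. The second is a bound on random submatrices of the Gram matrix. Here we regard a random matrix as an operator on polynomials of low degree, a method developed for other models by Heidary \cite{Hei} and by Bandeira et al.\ \cite{BKNPW}. The third is a Gaussian comparison inequality, Lemma~\ref{lem:comp}, which we derive from the theorem of Park and Pham on selector processes \cite{PP}. It bounds the quantity of interest by a small term plus a fraction of the same quantity, and so takes the place of independent rows.

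Sections~\ref{sec:bp} and \ref{sec:lasso} record the consequences of the SNSP, with proofs of a standard kind. The main work is done in Section~\ref{sec:suff}.

\section{The statistical null space property and Basis Pursuit}\label{sec:bp}
We first check that \eqref{eq:nsp} gives error bounds of the form \eqref{eq:err}; cf.\ \cite[Ch.~4]{FR}. From now on $H=\Phi^T\Phi-\Id$ is the hollow Gram matrix (with the conjugate transpose if $\Phi$ is complex).
\begin{theorem}\label{thm:bp}
Let $\Phi$ be real or complex, and let $I$ satisfy \eqref{eq:nsp} with $\rho=1/4$. Then for all $x$ and all $z$ with $\|z\|_2\le\eta$, every solution of \eqref{eq:bp} satisfies
$$
 \|x-\hat x\|_1\le4\|x_{I^c}\|_1+8\tau\eta,\qquad\|x-\hat x\|_2\le\sqrt\mu\,\|x-\hat x\|_1+2\eta .
$$
\end{theorem}
\begin{proof}
Put $h=\hat x-x$. Since $x$ is feasible, $\|\Phi h\|_2\le2\eta$ and $\|x+h\|_1\le\|x\|_1$. The second inequality gives $\|h_{I^c}\|_1\le\|h_I\|_1+2\|x_{I^c}\|_1$. Therefore
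$$
 \|h\|_1\le2\|h_I\|_1+2\|x_{I^c}\|_1\le\tfrac12\|h\|_1+4\tau\eta+2\|x_{I^c}\|_1,
$$
which is the first claim. The second follows from $\|h\|_2^2=\|\Phi h\|_2^2-\ip h{Hh}\le4\eta^2+\mu\|h\|_1^2$.
\end{proof}

\section{The statistical null space property and Lasso}\label{sec:lasso}
Now let $z$ have independent $\mathcal N(0,\sigma^2)$ coordinates, $\sigma>0$, and consider the Lasso estimate
\begin{equation}\label{eq:lasso}
 \hat x\in\arg\min\ \tfrac12\|\Phi\tilde x-y\|_2^2+\lambda_N\|\tilde x\|_1,\qquad\lambda_N=4\sigma\sqrt{\log N}.
\end{equation}
Inequality \eqref{eq:nsp} is a form of the compatibility condition of \cite[Ch.~6]{BG}, and the usual argument applies.
\begin{theorem}\label{thm:lasso}
Let $I$ satisfy \eqref{eq:nsp} with $\rho=1/8$. With probability at least $1-1/N$ over $z$, for every $x$ supported on $I$ the estimate \eqref{eq:lasso} satisfies
$$
 \|\Phi x-\Phi\hat x\|_2^2\le256\,\sigma^2\tau^2\log N,\qquad\|x-\hat x\|_1\le32\,\sigma\tau^2\sqrt{\log N}.
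$$
\end{theorem}
\begin{proof}
By the union bound, $\|\Phi^Tz\|_\infty\le\lambda_N/2$ with probability at least $1-1/N$. On this event put $h=\hat x-x$ and compare the values of the objective at $\hat x$ and $x$:
$$
 \tfrac12\|\Phi h\|_2^2\le\tfrac{\lambda_N}2\|h\|_1+\lambda_N(2\|h_I\|_1-\|h\|_1)
 \le2\lambda_N\tau\|\Phi h\|_2-\tfrac{\lambda_N}4\|h\|_1 .
$$
Hence $\|\Phi h\|_2\le4\lambda_N\tau$ and $\frac{\lambda_N}4\|h\|_1\le2\lambda_N^2\tau^2$.
\end{proof}
By Theorem~\ref{thm:snsp} below, under \eqref{eq:main} this applies to most supports with $\tau=O(\sqrt k)$. The prediction error $O(\sigma^2k\log N)$, proved in \cite{CP} for generic signals with $\kappa\log N\le c$, therefore holds for arbitrary signs and $\kappa\log(eN/k)\le c$.

\section{Sufficient conditions for the StRIP and the SNSP}\label{sec:suff}
This section is devoted to two theorems.
\begin{theorem}\label{thm:strip}
For every integer $\ell\ge1$, the matrix $\Phi$ is $(k,\delta,\epsilon)$-StRIP with $\delta=(2k/\epsilon)^{1/(2\ell)}d_\ell$, where
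$$
 d_\ell=\ell\mu+2\sqrt{\min\{(1+\ell\mu)\kappa,\ (\ell+1)k\theta\}}+\kappa .
$$
\end{theorem}
The choice $\ell=\lceil\log(2k/\epsilon)\rceil$ gives \eqref{eq:stripcond}. For a sequence of tight frames with $k\to\infty$, $k\le m$ and $\mu\log k\to0$, we may take $\ell$ with $\ell/\log k\to\infty$ and $\ell\mu\to0$. With $\epsilon=1/k$ this gives $\delta\le(1+\sqrt{k/m})^2-1+o(1)$, which is the asymptotic value for a Gaussian matrix.

\begin{theorem}\label{thm:snsp}
There is an absolute constant $C$ such that every real or complex matrix $\Phi$ with unit columns is $(k,C\rho,C\tau,\epsilon)$-SNSP for each of the following two choices:
\begin{enumerate}
\item[(a)] $\rho=\mu L+\sqrt{\kappa\log(eN/k)}$ and $\tau=\sqrt k$;
\item[(b)] $\rho=\mu L+\sqrt{k\theta L}+k/N$ and $\tau=\sqrt k+L$.
\end{enumerate}
\end{theorem}
Theorem~\ref{thm:main} follows from Theorems~\ref{thm:snsp} and \ref{thm:bp} on choosing $c$ so small that $C\rho\le1/8$.

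We begin with some preparations. Put $p=k/N$ and $q=p^3$. Let $\xi_1,\dots,\xi_N$ and $\xi'_1,\dots,\xi'_N$ be Bernoulli variables with means $p$ and $q$, respectively, and let $g$ be a standard Gaussian vector in $\R^N$, all independent. Set
$$
 D=\diag(\xi_i),\qquad D'=\diag(\xi_i'),\qquad J=\{i:\xi_i=1\}.
$$
If a family $\mathcal A$ of subsets of $[N]$ is closed under taking supersets, or under taking subsets, then
\begin{equation}\label{eq:transfer}
 {\Pr}_k(I\in\mathcal A)\le2\Pr(J\in\mathcal A).
\end{equation}
This standard fact holds because $\Pr(J\in\mathcal A\mid|J|=j)$ is monotone in $j$ and $k$ is a median of $|J|$ \cite{JS}.

Since $\|\Phi\|\ge1$, we have $p\|H\|\le\kappa$ and $p\le\kappa$. Let $S,T\subset[N]$ be nonempty, with $|S|\le s$ and $|T|\le t$, and let $H_{S\times T}$ be the corresponding submatrix. Then
\begin{equation}\label{eq:small}
 \|H_{T\times T}\|\le(t-1)\mu,\qquad\|H_{S\times T}\|\le\mu\sqrt{st},\qquad\sqrt p\,\|H_T\|\le\beta_t,
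\end{equation}
where
$$
 \beta_t^2=\min\{(1+(t-1)\mu)\kappa,\ tk\theta\}.
$$
The first bound is Gershgorin's theorem. The second, and the bound $p\|H_T\|^2\le tk\theta$, follow by passing to the Frobenius norm. Finally, for a unit vector $u$ supported on $T$,
$$
 \|Hu\|_2^2=\|\Phi^T\Phi u\|_2^2-2\|\Phi u\|_2^2+1\le(\|\Phi\|^2-1)\|\Phi u\|_2^2+1\le\|\Phi\|^2(1+(t-1)\mu).
$$

\subsection{Random submatrices of the Gram matrix}
Let $\cH$ be the space of $\R^N$-valued functions of $(\xi,\xi')$, with inner product $\ip f{f'}=\E f^Tf'$ and norm $\|f\|$. The products
$$
 \chi_{T,S}=\prod_{i\in T}\frac{\xi_i-p}{\sqrt{p(1-p)}}\prod_{i\in S}\frac{\xi'_i-q}{\sqrt{q(1-q)}},\qquad T,S\subset[N],
$$
form an orthonormal basis of the scalar functions. So each $f\in\cH$ has a unique expansion $f=\sum\hat f(T,S)\chi_{T,S}$ with $\hat f(T,S)\in\R^N$, and $\|f\|^2=\sum\|\hat f(T,S)\|_2^2$. Let $\cH_{t,s}$ consist of the functions whose expansion involves only sets with $|T|\le t$ and $|S|\le s$.

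The matrices $H,D,D'$ act on $\cH$ pointwise, as self-adjoint operators. We also define two orthogonal projections on $\cH$:
$$
 \Pi f=\sum_{T,S}\hat f(T,S)_T\,\chi_{T,S},\qquad\Pi'f=\sum_{T,S}\hat f(T,S)_S\,\chi_{T,S}.
$$
The point of the next lemma is that $D$ is close to $\Pi$, while on polynomials of low degree $\Pi$ involves only small submatrices of $H$.
\begin{lemma}\label{lem:op}
{\rm(i)} $\|D-\Pi\|=\sqrt p$ and $\|D'-\Pi'\|=\sqrt q$ as operators on $\cH$.

{\rm(ii)} The operators $H,\Pi,\Pi'$ preserve $\cH_{t,s}$. Moreover, $D\cH_{t,s}\subset\cH_{t+1,s}$ and $D'\cH_{t,s}\subset\cH_{t,s+1}$.

{\rm(iii)} If $t\ge1$, $s\ge0$, and $f,f'\in\cH_{t,s}$ have norm one, then
$$
 |\ip{\Pi f}{H\Pi f}|\le(t-1)\mu,\qquad|\ip{\Pi'f'}{H\Pi f}|\le\mu\sqrt{st},
$$
$$
 \sqrt p\,\|H\Pi f\|\le\beta_t,\qquad\sqrt p\,\|H\Pi'f\|\le\beta_s .
$$
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. The space $\cH$ is the orthogonal sum of the planes with bases $e_i\chi_{T,S},\,e_i\chi_{T\cup\{i\},S}$, where $i\notin T$. Each plane is invariant under $D$ and $\Pi$, and on it
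$$
 D=\begin{pmatrix}p&\sqrt{p(1-p)}\\\sqrt{p(1-p)}&1-p\end{pmatrix},\qquad
 \Pi=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
$$
The difference is symmetric with trace $0$ and determinant $-p$, so its norm is $\sqrt p$. The same computation applies to $D'$ and $\Pi'$. This proves (i). It also proves (ii), since $H,\Pi,\Pi'$ act on each coefficient separately. For (iii), write
$$
 \ip{\Pi'f'}{H\Pi f}=\sum_{T,S}\big\langle\hat f'(T,S)_S,\ H\hat f(T,S)_T\big\rangle,
$$
bound each term by \eqref{eq:small}, and apply the Cauchy--Schwarz inequality. The other three bounds follow from \eqref{eq:small} term by term in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Let $V=\{u\in\cH_{\ell+1,0}:Du=u\}$. Every $u\in V$ can be written as $u=\Pi u+w$, where $w=(D-\Pi)u$ has norm at most $\sqrt p\,\|u\|$. By Lemma~\ref{lem:op},
\begin{align*}
 |\ip u{Hu}|&\le|\ip{\Pi u}{H\Pi u}|+2\|H\Pi u\|\,\|w\|+\|H\|\,\|w\|^2\\
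 &\le(\ell\mu+2\beta_{\ell+1}+\kappa)\|u\|^2=d_\ell\|u\|^2 .
\end{align*}
The form $\ip u{Hu'}$ is symmetric, so $|\ip u{Hu'}|\le d_\ell\|u\|\,\|u'\|$ for all $u,u'\in V$.

Fix $i$, and put $u_0=De_i$ and $u_j=DHu_{j-1}$. Then $u_0,\dots,u_\ell\in V$ by Lemma~\ref{lem:op}(ii), and
$$
 \|u_j\|^2=\ip{u_j}{Hu_{j-1}}\le d_\ell\|u_j\|\,\|u_{j-1}\|.
$$
Since $\|u_0\|^2=p$ and $u_\ell=(DHD)^\ell e_i$, summation over $i$ gives
\begin{equation}\label{eq:moment}
 \E\|DHD\|^{2\ell}\le\E\tr(DHD)^{2\ell}\le Np\,d_\ell^{2\ell}=k\,d_\ell^{2\ell}.
\end{equation}
By Markov's inequality, $\Pr(\|H_{J\times J}\|>\delta)\le\epsilon/2$. The norm $\|H_{J\times J}\|$ is nondecreasing in $J$, so \eqref{eq:transfer} completes the proof.
\end{proof}

For the null space property we need a rectangular version of \eqref{eq:moment}. Sampling the rows at the lower rate $q$ reduces the coherence term by the factor $\sqrt{\log(1/p)}$. This gain is what leads to the optimal condition on $\mu$.
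\begin{lemma}\label{lem:rect}
Let $\ell=\lceil\log N\rceil$ and $\lambda=\log(1/p)$. If $\ell\mu\le1$ and $\kappa\le1$, then
$$
 \E\|D'HD\|^2\le e\big(\mu\ell/\sqrt\lambda+3\sqrt\kappa\big)^2 .
$$
\end{lemma}
\begin{proof}
Let $M=D'HD$. As an operator on $\cH$ it splits as $M=M_0+M_1$, where
$$
 M_0=\Pi'HD,\qquad M_1=(D'-\Pi')HD,\qquad\|M_1\|\le\sqrt q\,\|H\|\le\sqrt p\,\kappa .
$$
Let $0\le s\le\ell$, and let $f,f'\in\cH_{\ell,s}$ have norm one. Lemma~\ref{lem:op} gives
\begin{equation}\label{eq:bs}
 |\ip{f'}{M_0f}|\le|\ip{\Pi'f'}{H\Pi f}|+\|H\Pi'f'\|\,\|(D-\Pi)f\|\le\mu\sqrt{s\ell}+\sqrt{2\kappa}=:b_s .
\end{equation}
Put $b=\mu\ell/\sqrt\lambda+\sqrt{2\kappa}$. Since $\max\{1,\sqrt a\}\le e^{a/2}$ for $a=s\lambda/\ell$, we have $b_s\le b\,p^{-s/(2\ell)}$.

Now $\E\tr(M^TM)^\ell=\sum_i\|\cdots MM^*Me_i\|^2$, where the product has $\ell$ alternating factors and $e_i\in\cH_{0,0}$ is a constant function. Substituting $M=M_0+M_1$ expands the product into $2^\ell$ words. Consider a word in which exactly $s$ factors are $M_1$ or $M_1^*$. By Lemma~\ref{lem:op}(ii), each factor raises the degree in $\xi$ by at most one. The degree in $\xi'$ is raised only by these $s$ factors, each time by at most one. So all vectors that occur when the word is applied to $e_i$ lie in $\cH_{\ell,s}$. By \eqref{eq:bs}, each factor $M_0$ or $M_0^*$ then multiplies the norm by at most $b_s$. The word therefore sends $e_i$ to a vector of norm at most
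$$
 b_s^{\ell-s}(\sqrt p\,\kappa)^s\le b^{\ell-s}p^{-s/2}(\sqrt p\,\kappa)^s=b^{\ell-s}\kappa^s .
$$
The sum of these bounds over all words is $(b+\kappa)^\ell$, so $\E\tr(M^TM)^\ell\le N(b+\kappa)^{2\ell}$. By Jensen's inequality, $\E\|D'HD\|^2\le N^{1/\ell}(b+\kappa)^2$. It remains to note that $N^{1/\ell}\le e$ and $\sqrt{2\kappa}+\kappa\le3\sqrt\kappa$.
\end{proof}

\subsection{A comparison inequality for Gaussian vectors}
We use three known results. In the first two, $\cW\subset[0,\infty)^N$ is a nonempty compact set and $Z(S)=\max_{w\in\cW}\sum_{i\in S}w_i$ for $S\subset[N]$.
\begin{theorem}[Park and Pham {\cite[Thm.~1.2]{PP}}]\label{thm:pp}
There is an absolute constant $C_0$ such that the following holds. Let $0<q<1$, let $J'$ contain each element of $[N]$ independently with probability $q$, and suppose that $\E Z(J')>0$. Then there is a family $\cG$ of subsets of $[N]$ with $\sum_{G\in\cG}q^{|G|}\le1/2$ such that every set $S$ with $Z(S)\ge C_0\E Z(J')$ contains a member of $\cG$.
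\end{theorem}
\begin{proposition}\label{prop:sb}
If $\cW\subset[0,a]^N$ with $a>0$, then $\E e^{Z(J)/a}\le e^{2\E Z(J)/a}$. Consequently $\Pr(Z(J)>2\E Z(J)+at)\le e^{-t}$ for all $t>0$.
\end{proposition}
This is a case of the inequality $\log\E e^Y\le(e-1)\E Y$ for self-bounding functions \cite[Thm.~6.12]{BLM}. The function $Y=Z(J)/a$ is self-bounding because deleting $i$ from $J$ decreases it by an amount between $0$ and $\xi_iw_i/a$, where $w$ is a maximizer.
\begin{proposition}[Sudakov--Fernique; see {\cite[Sect.~7.2]{Ver}}]\label{prop:sf}
Let $(X_u)$ and $(Y_u)$ be centered Gaussian processes with continuous paths on a compact subset of $\R^N$. If $\E(X_u-X_{u'})^2\le\E(Y_u-Y_{u'})^2$ for all $u,u'$, then $\E\max_uX_u\le\E\max_uY_u$.
\end{proposition}

For a nonempty compact subset $K$ of the unit ball of $\ell_1^N$, define the seminorm
$$
 \|x\|_K=\max_{h\in K}\sum_i|x_i|\,|h_i| .
$$
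It is nondecreasing in each $|x_i|$, and $\|x\|_K\le\|x\|_\infty$. Estimating a Gaussian vector through its $\ell_\infty$ norm costs a factor $\sqrt{\log N}$. The next lemma avoids this cost.
\begin{lemma}\label{lem:comp}
Let $A$ be a fixed real $N\times N$ matrix with rows $a_1,\dots,a_N$, and put
$v=C_0\E\|D'A\|^2+\max_i\|a_i\|_2^2$. Then
$$
 \E\|Ag\|_K\le\sqrt{8v}\,\Big(\sqrt{\log(16/q)}+\E\|g\|_K\Big).
$$
\end{lemma}
\begin{proof}
We may assume that $A\ne0$. For $S\subset[N]$ let
$$
 Z(S)=\max_{\|u\|_2=1}\sum_{i\in S}\ip{a_i}u^2
$$
be the squared norm of the submatrix with rows in $S$. This function is monotone and subadditive. Put
$$
 X=Ag,\qquad t=\sqrt{2v\log(16/q)},\qquad\Lambda=\{i:|X_i|>t\}.
$$
We first show that the rows responsible for the large coordinates of $X$ usually form a matrix of small norm:
\begin{equation}\label{eq:level}
 \Pr(Z(\Lambda)>v)\le1/16 .
\end{equation}
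Let $\cG$ be the family given by Theorem~\ref{thm:pp}. It does not depend on $g$, and its members are nonempty. Suppose that $Z(\Lambda)>v$, and take an inclusion-minimal $S\subset\Lambda$ with $Z(S)\ge C_0\E\|D'A\|^2$. By minimality and subadditivity, $Z(S)\le v$. Hence $\Lambda$ contains a set $G\in\cG$ with $Z(G)\le v$.

Fix any $G$ with $Z(G)\le v$. For each choice of signs, the Gaussian variable $\sum_{i\in G}\pm X_i$ has variance at most $v|G|$. If $G\subset\Lambda$, then one of these $2^{|G|}$ variables exceeds $t|G|$. Thus
$$
 \Pr(G\subset\Lambda)\le2^{|G|}e^{-t^2|G|/(2v)}=(q/8)^{|G|}.
$$
Summing over the sets $G\in\cG$ with $Z(G)\le v$ proves \eqref{eq:level}.

Let $\tilde K$ be the set of vectors $u$ such that $|u_i|\le|h_i|$ for all $i$, for some $h\in K$. Then $\|x\|_K=\max_{u\in\tilde K}\ip xu$. Put
$$
 U=\{u\in\tilde K:Z(\supp u)\le v\},\qquad Y=\max_{u\in U}\ip Xu\ge0 .
$$
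For $u,u'\in U$, subadditivity gives $Z(\supp(u-u'))\le2v$, so
$$
 \E\ip X{u-u'}^2=\|A^T(u-u')\|_2^2\le2v\|u-u'\|_2^2 .
$$
By Proposition~\ref{prop:sf}, $\E Y\le\sqrt{2v}\,\E\max_{u\in U}\ip gu\le\sqrt{2v}\,\E\|g\|_K$. On the event $Z(\Lambda)\le v$ we have
$$
 \|X\|_K\le\|X_{\Lambda^c}\|_\infty+\|X_\Lambda\|_K\le t+Y .
$$

It remains to treat the complementary event. The function $g\mapsto\|Ag\|_K$ is Lipschitz with constant $\alpha=\max_{u\in\tilde K}\|A^Tu\|_2$, and its mean is at least $\sqrt{2/\pi}\,\alpha$. By the Gaussian Poincar\'e inequality its variance is at most $\alpha^2$. Hence $\E\|X\|_K^2\le4(\E\|X\|_K)^2$. Now \eqref{eq:level} and the Cauchy--Schwarz inequality give
$$
 \E\|X\|_K\le t+\E Y+\tfrac14\big(\E\|X\|_K^2\big)^{1/2}\le t+\sqrt{2v}\,\E\|g\|_K+\tfrac12\E\|X\|_K ,
$$
and the lemma follows.
\end{proof}

\subsection{The null space property on a random support}
Let $\Phi$ be real, and let $(\rho,\tau)$ be one of the two pairs in Theorem~\ref{thm:snsp}. Define
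$$
 K=\Big\{h\in\R^N:\|h\|_1+\frac\tau\rho\|\Phi h\|_2\le1\Big\},\qquad F(I)=\max_{h\in K}\|h_I\|_1 .
$$
By homogeneity, $F(I)\le C\rho$ is exactly \eqref{eq:nsp} with the parameters $C\rho$ and $C\tau$. The central step is a bound on the mean of $F$.
\begin{lemma}\label{lem:mean}
There are absolute constants $c_0\le1/20$ and $C_1$ such that $\rho\le c_0$ implies $\E F(J)\le C_1\rho$.
\end{lemma}
\begin{proof}
In both cases $p\le\rho\le1/20$, so $\lambda=\log(1/p)$ satisfies $1\le\lambda\le L$. Put $\zeta=Dg$ and $W=\E\|\zeta\|_K<\infty$. Jensen's inequality in $g$ gives $\sqrt{2/\pi}\,\E F(J)\le W$, so it suffices to show that $W=O(\rho)$.

Since $\E|\zeta_i|\le p$, symmetrization with independent random signs $\varepsilon_i$ yields
$$
 W\le p+\E\max_{h\in K}\sum_i(|\zeta_i|-\E|\zeta_i|)|h_i|\le p+2\,\E\max_{h\in K}\sum_i\varepsilon_i|\zeta_i|\,|h_i| .
$$
The vector $(\varepsilon_i|\zeta_i|)_i$ has the same distribution as $\zeta$. As $\big||h_i|-|h_i'|\big|\le|h_i-h_i'|$, Proposition~\ref{prop:sf}, applied for fixed $\xi$, shows that
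$$
 W\le p+2\,\E\max_{h\in K}\ip\zeta h .
$$
We have $\ip\zeta h=\ip{\Phi\zeta}{\Phi h}-\ip{H\zeta}h$. Also $\E\|\Phi\zeta\|_2^2=k$, and $\|\Phi h\|_2\le\rho/\sqrt k$ on $K$. Therefore
\begin{equation}\label{eq:W}
 W\le3\rho+2\,\E\|HDg\|_K .
\end{equation}

Let $R_i=\sum_j\xi_jH_{ij}^2$ be the squared length of the $i$th row of $HD$, and let $R=\max_iR_i$. By \eqref{eq:small}, $\E R_i\le\beta_1^2=\min\{\kappa,k\theta\}$. If $\mu>0$, then Jensen's inequality and Proposition~\ref{prop:sb} with $a=\mu^2$ give
$e^{\E R/\mu^2}\le\sum_i\E e^{R_i/\mu^2}\le Ne^{2\beta_1^2/\mu^2}$. Thus
\begin{equation}\label{eq:R}
 \E R\le\mu^2L+2\min\{\kappa,k\theta\},
\end{equation}
which also holds trivially if $\mu=0$.

In case (b), the usual bound on the maximum of $N$ Gaussian variables gives
$$
 \E\|HDg\|_K\le\E\|HDg\|_\infty\le\sqrt{2\log(2N)\,\E R}\le2\rho ,
$$
and so $W\le7\rho$.

In case (a), we fix $\xi$ and apply Lemma~\ref{lem:comp} to $A=HD$, so that $v=C_0\E_{\xi'}\|D'HD\|^2+R$. Lemma~\ref{lem:rect} applies because $\lceil\log N\rceil\le2L$, $\mu L\le\rho$ and $\kappa\le\rho^2$. Together with \eqref{eq:R} it gives
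\begin{equation}\label{eq:v}
 8\lambda\,\E v\le8eC_0\big(2\mu L+3\sqrt{\kappa\lambda}\big)^2+8\mu^2L^2+16\kappa\lambda\le C_2^2\rho^2 .
\end{equation}
Next we bound $\E\|g\|_K$ in terms of $W$. For $s\ge0$, a shift of the Gaussian density shows that
$$
 \Pr\big(|g_i|>\sqrt{2\lambda}+s\big)\le e^{-\lambda}\Pr(|g_i|>s)=\Pr(|\zeta_i|>s).
$$
So the independent variables $(|g_i|-\sqrt{2\lambda})_+$ are stochastically dominated by the independent variables $|\zeta_i|$. By monotonicity of the seminorm,
\begin{equation}\label{eq:g}
 \E\|g\|_K\le\sqrt{2\lambda}+W .
\end{equation}
Finally, $\log(16/q)=\log16+3\lambda\le6\lambda$. Averaging the bound of Lemma~\ref{lem:comp} over $\xi$ and using \eqref{eq:v} and \eqref{eq:g}, we obtain
$$
 \E\|HDg\|_K\le\sqrt{8\,\E v}\,\big(\sqrt{6\lambda}+\sqrt{2\lambda}+W\big)\le C_2\rho\,(4+W).
$$
Take $c_0\le1/(4C_2)$. Then \eqref{eq:W} becomes $W\le(3+8C_2)\rho+W/2$, and so $W\le(6+16C_2)\rho$.
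\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snsp}]
First let $\Phi$ be real. We may assume that $\rho\le c_0$, since otherwise the claim is trivial for $C\ge1/c_0$. Note that $e^{-L}\le\epsilon/4$. Every $h\in K$ satisfies
\begin{equation}\label{eq:split}
 h=\Phi^T\Phi h-Hh,\qquad\|\Phi h\|_2\le\rho/\tau,\qquad\|Hh\|_\infty\le\mu\le\rho/L .
\end{equation}

In case (b) we have $\tau\ge L$, so $\|h\|_\infty\le2\rho/L$ on $K$. By Proposition~\ref{prop:sb} and Lemma~\ref{lem:mean}, $\Pr(F(J)>(2C_1+2)\rho)\le e^{-L}$. Since $F$ is monotone, the claim follows from \eqref{eq:transfer}.

In case (a) put $F'(I)=\max_{h\in K}\|(Hh)_I\|_1$. By \eqref{eq:split}, for every $I\subset[N]$,
\begin{equation}\label{eq:FF}
 |F(I)-F'(I)|\le\max_{h\in K}\|\Phi_I^T\Phi h\|_1\le\rho\sqrt{|I|/k}\,\|\Phi_I\| .
\end{equation}
For $\ell=\lceil L\rceil$ we have $d_\ell\le6c_0\le1/e$ and $(4k/\epsilon)^{1/(2\ell)}\le e$. So \eqref{eq:moment} and Theorem~\ref{thm:strip} give
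$$
 \E\|\Phi_J\|^2\le2,\qquad{\Pr}_k(\|\Phi_I\|^2>2)\le\epsilon/2 .
$$
By \eqref{eq:FF} and the Cauchy--Schwarz inequality, $\E F'(J)\le(C_1+\sqrt2)\rho$. Proposition~\ref{prop:sb} with $a=\rho/L$, followed by \eqref{eq:transfer}, yields
$$
 {\Pr}_k\big(F'(I)>(2C_1+4)\rho\big)\le2e^{-L}\le\epsilon/2 .
$$
A second use of \eqref{eq:FF} shows that $F(I)\le(2C_1+6)\rho$ with probability at least $1-\epsilon$.

Now let $\Phi$ be complex, and put
$$
 \tilde\Phi=\begin{pmatrix}{\rm Re}\,\Phi&-{\rm Im}\,\Phi\\{\rm Im}\,\Phi&{\rm Re}\,\Phi\end{pmatrix},\qquad
 \tilde h=\begin{pmatrix}{\rm Re}\,h\\{\rm Im}\,h\end{pmatrix}.
$$
The real matrix $\tilde\Phi$ has $2N$ unit columns and norm $\|\Phi\|$, and its coherence parameters do not exceed $\mu$ and $\theta$. Since $\log(16N/\epsilon)\le3L$, the real case shows that it is $(2k,C'\rho,C'\tau,\epsilon/4)$-SNSP for an absolute constant $C'$. Call a subset of $[2N]$ bad if it violates \eqref{eq:nsp} for $\tilde\Phi$ with these parameters. Supersets of bad sets are bad.

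A random $2k$-subset of $[2N]$ has at least $k$ elements in $[N]$ with probability at least $1/2$. Given this event, $k$ of these elements chosen at random form a uniform member of $\cP_k(N)$. Hence $\Pr_k(I\text{ is bad})\le\epsilon/2$, and the same holds for the shifted set $I+N$. If neither set is bad, then
$$
 \|h_I\|_1\le\|\tilde h_I\|_1+\|\tilde h_{I+N}\|_1\le2\sqrt2\,C'\rho\|h\|_1+2C'\tau\|\Phi h\|_2
$$
for all complex $h$.
\end{proof}

\section{Examples and optimality}
\subsection{Families of sampling matrices}
By Theorem~\ref{thm:main}, a unit-norm tight frame with $\mu\le c/L$ supports recovery for all $k\le c'm/\log(eN/m)$. Table~\ref{table} lists several standard families; the last three are described in \cite[Sect.~5]{BMW}. All of them satisfy the coherence condition for $\epsilon=1/N$ and large $m$. The order of $k$ improves on \eqref{eq:bmw}--\eqref{eq:rs} whenever $2m\le N\le m^{1+o(1)}$. If $N\ge m^{1+a}$ for a fixed $a>0$, the earlier order was already optimal, and the gain is that \eqref{eq:err} holds for all signals at once.

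\begin{table}[ht]
{\footnotesize
\begin{tabular}{|l|cc|cc|}
\hline
Frame&$N$&$\mu\le$&$k$ from \eqref{eq:rs},&$k$ from \eqref{eq:main},\\
&&&random signs&all signs\\
\hline
Spikes and sines&$2m$&$m^{-1/2}$&$m/\log m$&$m$\\
$r\ge2$ mutually unbiased bases&$rm$&$m^{-1/2}$&$m/\log m$&$m/\log r$\\
Equiangular tight frames&$\ge2m$&$m^{-1/2}$&$m/\log m$&$m/\log(N/m)$\\
Chirp&$m^2$&$m^{-1/2}$&$m/\log m$&$m/\log m$\\
Delsarte--Goethals, $2^r\le m^{1/4}$&$2^{-r}m^{r+2}$&$m^{-1/4}$&$m/\log N$&$m/\log N$\\
\hline
\end{tabular}}
\vspace{.1in}
\caption{Order of the sparsity for which Basis Pursuit is guaranteed to succeed on most supports.}\label{table}
\end{table}

The matrices studied in \cite{CZJDL} are covered by checking their coherence.
\begin{corollary}\label{cor:unitary}
Let $U$ be an $N\times N$ unitary matrix with $|U_{ij}|\le B/\sqrt N$. Let $A$ consist of a uniformly random set of $m$ rows of $\sqrt{N/m}\,U$, where
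$$
 m\ge C\max\{k\log(eN/k),\ B^2L^3\}.
$$
Then with probability at least $1-\epsilon$ the matrix $A$ is $(k,1/4,C\sqrt k,\epsilon)$-SNSP.
\end{corollary}
\begin{proof}
The $(i,j)$ entry of $A^*A$ is the average of $m$ samples, drawn without replacement, from the numbers $N\bar U_{ri}U_{rj}$, $r\in[N]$. These numbers have mean $\Id_{ij}$, modulus at most $B^2$, and mean square modulus at most $B^2$. Bernstein's inequality remains valid for such samples \cite[Thm.~4]{Hoe}. With the union bound it shows that, with probability at least $1-\epsilon$, all entries of $A^*A-\Id$ are $O(B\sqrt{L/m})$.

On this event $A=\Phi\Delta$, where $\Delta$ is diagonal with entries in $[1/2,2]$ and $\Phi$ has unit columns, $\mu=O(B\sqrt{L/m})$ and $\|\Phi\|^2\le4N/m$. For large $C$, Theorem~\ref{thm:snsp}(a) shows that $\Phi$ is $(k,1/16,C\sqrt k/2,\epsilon)$-SNSP. It remains to apply \eqref{eq:nsp} to the vector $\Delta h$.
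\end{proof}
The $\ell_1$ bound of Theorem~\ref{thm:bp} does not use the normalization of the columns, so it applies to $A$.

\subsection{Optimality of the conditions}\label{sec:opt}
The sketch dimension obtained for tight frames cannot be reduced by using another matrix or another decoder. The following is the packing argument of \cite{DIPW}, adapted to a guarantee for half of the supports. (For complex matrices, replace $m$ by $2m$.)
\begin{proposition}
Let $\Phi$ be any real $m\times N$ matrix and let $\Psi:\R^m\to\R^N$ be any map. Suppose that at least half of the sets $I\in\cP_k(N)$ satisfy $\|x-\Psi(\Phi x)\|_1\le4\|x_{I^c}\|_1$ for all $x$. Then $m\ge ck\log(eN/k)$.
\end{proposition}
\begin{proof}
Call these sets good. For a good $I$ the matrix $\Phi_I$ is injective, so $m\ge k$. A fixed $k$-set shares more than $k/2$ elements with at most a $2^k(k/N)^{k/2}$ proportion of all $k$-sets. A greedy choice therefore gives at least $\frac12(N/(4k))^{k/2}$ good sets with pairwise intersections of size at most $k/2$.

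Let $I\ne I'$ be two of the chosen sets, and suppose that $\Phi u=\Phi(\one_I-\one_{I'})$. Then $\Psi(\Phi(\one_{I'}+u))=\Psi(\Phi\one_I)=\one_I$, so
$$
 k-\|u\|_1\le\|\one_{I'}+u-\one_I\|_1\le4\|u\|_1 .
$$
Give the range of $\Phi$ the norm $y\mapsto\min\{\|u\|_1:\Phi u=y\}$. The points $\Phi\one_I$ lie in the ball of radius $k$ and are at mutual distance at least $k/5$. By comparison of volumes there are at most $11^m$ of them. Thus $m\log11\ge\frac k2\log\frac N{4k}-\log2$. Together with $m\ge k$, this proves the claim.
\end{proof}

The order of the coherence condition cannot be improved either.
\begin{proposition}
Fix an integer $r\ge2$. For $n\ge2$ put $N=n^2r^n$ and $k=N/r$. There is a unit-norm tight frame $\Phi$ with $N$ columns, $\|\Phi\|^2\le2$ and $\mu=1/(n-1)$, such that $\Phi_I$ has a nontrivial kernel for at least a $1-2e^{-n}$ proportion of $I\in\cP_k(N)$.
\end{proposition}
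\begin{proof}
Let $\Phi$ be block diagonal with $N/n$ blocks, each formed by the $n$ unit vectors of a regular simplex in $\R^{n-1}$. This is a tight frame with $\|\Phi\|^2=n/(n-1)$ and $\mu=1/(n-1)$, and the columns of each block sum to zero. The set $J$ contains no complete block with probability $(1-r^{-n})^{N/n}\le e^{-n}$. Now use \eqref{eq:transfer}.
\end{proof}
In this example $\kappa\log(eN/k)\le2\log(er)/r$, which is arbitrarily small for large $r$, while $\mu\log N\to\log r$ as $n\to\infty$. Hence, for fixed $\epsilon$, the coherence conditions in \eqref{eq:main} and \eqref{eq:stripcond} cannot be replaced by $\mu\le\omega(N)/\log N$ for any function $\omega(N)\to\infty$.

\end{document}
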